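# Witten's formula in low degrees from cobordisms of Dirac index one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan and Leness proved that the Donaldson and Seiberg–Witten series of an abundant, effective four-manifold of simple type satisfy Witten's formula in degrees below $c=-\frac14(7\chi+11\sigma)$. We give a short proof. It uses only PU(2) monopole moduli spaces whose Dirac operator has index one. A single lemma about circle actions computes the contributions of both instantons and Seiberg–Witten solutions. The rest is arithmetic in a hyperbolic plane.

## 1. Introduction

Let $X$ be a closed, connected, oriented smooth four-manifold with $b_1=0$ and odd $b^+\ge3$. Fix a homology orientation, let $Q$ be the intersection form, and put
$$\nu=\tfrac14(\chi+\sigma)=\tfrac12(1+b^+)\ge2,\qquad c=-\tfrac14(7\chi+11\sigma)=-7\nu-\sigma .$$
For a spin$^c$ structure $\mathfrak s$ write $K=c_1(\mathfrak s)$. Call $\mathfrak s$ and $K$ *basic* if $SW(\mathfrak s)\neq0$, and let $B$ be the set of basic classes. For $w\in H^2(X;\mathbb Z)$ and $h\in H_2(X;\mathbb R)$, with $x$ the point class, set
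$$\mathbf D^w(h)=D^w_X\big((1+\tfrac x2)e^h\big),\qquad 
\mathbf S^w(h)=\sum_{\mathfrak s}(-1)^{(w^2+K\cdot w)/2}SW(\mathfrak s)\,e^{\langle K,h\rangle}.$$

The hypotheses are those of [FL2b].

- $X$ has *simple type* if $K^2=2\chi+3\sigma=8\nu+\sigma$ for all $K\in B$. Equivalently, basic structures have zero-dimensional moduli spaces.
- $X$ is *abundant* if there are $f,g\in B^\perp\subset H^2(X;\mathbb Z)$ with $f^2=g^2=0$ and $f\cdot g=1$.
- $X$ is *effective* if [FKLM, Conjecture 3.1] holds. This says that, in a compactified PU(2) monopole moduli space, the pairing of the Donaldson classes with the link of the Seiberg–Witten stratum of $\mathfrak s$ is a multiple of $SW(\mathfrak s)$, in every Uhlenbeck level $\ell\ge0$. As in [FL2b, §4.6], it is applied to the moduli spaces over $X\#\overline{\mathbb{CP}}{}^2$, where the Donaldson invariants of $X$ are defined. The form we use is (E) in §4.

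**Theorem 1** (Feehan–Leness [FL2b, Theorem 1.1]). *Let $X$ be abundant, effective and of simple type. Let $\Lambda\in B^\perp$ and $w\in H^2(X;\mathbb Z)$ satisfy $\Lambda^2=2-(\chi+\sigma)$ and $w-\Lambda\equiv w_2(X)\pmod 2$. Then*
$$\mathbf D^w(h)\equiv0\equiv\mathbf S^w(h)\pmod{h^{c-2}},\qquad
\mathbf D^w(h)\equiv2^{2-c}e^{Q(h,h)/2}\,\mathbf S^w(h)\pmod{h^{c}}.$$

### Previous work

Witten [W] conjectured the second formula in all degrees. The vanishing of $\mathbf S^w$ was conjectured by Mariño, Moore and Peradze [MMP]. The PU(2) monopole cobordism was proposed by Pidstrigach and Tyurin [PT]; see also Okonek and Teleman [OT]. Theorem 1 is proved in the two papers [FL2a, FL2b]. Its vanishing statement was first deduced from their formulas in [FKLM].

Later work goes further with heavier tools. Gluing one bubble gives a formula modulo $h^{c+2}$ [FL3]. Witten's full formula follows from a hypothesis on gluing maps [FL4, FL5], and it is known for projective surfaces [GNY]. I know of no earlier proof of Theorem 1 simpler than the original one.

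### What is new

We use the same equations, and the same idea of counting the ends of a one-manifold. There are two simplifications.

1. **Dirac index one suffices.** Both vanishing statements were previously obtained from cobordisms of higher Dirac index. These need an extra cohomology class $\mu_c$, geometric representatives for it, and an analysis of both near the singular strata. In §5 we obtain both statements at index one by changing $\Lambda$ within its class mod 2. The class $\mu_c$ is never needed.

2. **One local lemma replaces both link computations.** The instantons and Seiberg–Witten solutions that contribute are isolated singular points of the same kind. Lemma 2 evaluates both, signs included. We need no link of the whole instanton stratum, and no thickened moduli spaces, virtual normal bundles, families index theorem, Segre classes or Jacobi polynomials.

Comparing two classes $\Lambda$ is an idea from [FKLM, §2], where it is used at higher index. The evaluation of $\mu$ near a reducible follows [DK, Proposition 5.1.21].

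No result of [FL2a], [FL2b] or [FKLM] is used. We quote only the foundations listed in §2, on which the original proof also rests, and two standard properties of $SW$ stated in §5. The longer route of [FL2b] also yields a formula for manifolds not of simple type. We do not need that formula and do not reprove it.

## 2. The moduli space

In §§2–4 we work on $Y=X\#\overline{\mathbb{CP}}{}^2$, with a class $w\in H^2(Y;\mathbb Z)$ that is odd on the exceptional sphere. This excludes flat connections. In these sections $\sigma$, $c$ and "basic" refer to $Y$, and $\Lambda$ is any class with $w-\Lambda\equiv w_2(Y)\pmod2$.

Choose a spin$^c$ structure $(W^\pm,\rho)$ with $c_1(W^+)=\Lambda-w$. Let $E$ be a Hermitian rank-two bundle with $c_1(E)=w$, and put $p=p_1(\mathfrak{su}(E))=w^2-4c_2(E)$. The Dirac operator on $W^+\otimes E$ has complex index $\frac14(p+\Lambda^2-\sigma)$. **Choose $c_2(E)$ so that this index is $1$.** The instanton moduli space of $E$ then has dimension $2\delta$, where
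$$p=4+\sigma-\Lambda^2,\qquad \delta=-p-3\nu=c+\Lambda^2+4\nu-4. \tag{1}$$

Fix unitary connections on $\det W^+$ and $\det E$. The PU(2) monopole equations, for a unitary connection $A$ on $E$ with the given determinant and a section $\Phi$ of $W^+\otimes E$, are
$$(F_A^+)_0=\tau\rho^{-1}(\Phi\otimes\Phi^*)_{00},\qquad (D_A+\rho(\vartheta))\Phi=0. \tag{2}$$
The subscripts denote trace-free parts. The automorphism $\tau$ of the bundle of self-dual forms is near the identity, and the complex one-form $\vartheta$ is small. The metric, $\rho$, $\tau$ and $\vartheta$ are generic.

Let $\mathcal G$ be the group of unitary automorphisms of constant determinant, and $\mathcal G_0$ the subgroup of determinant one. Let $E_\ell$ have $c_1=w$ and $c_2=c_2(E)-\ell$. Write $\mathcal M_\ell$ for the space of solutions on $E_\ell$ modulo $\mathcal G$. A solution is an *instanton* if $\Phi=0$. Otherwise it is *abelian* if $A$ is reducible, and *free* if $A$ is irreducible.

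### Quoted foundations

**(A) Compactness** [FL1, Theorem 1.1; F, Theorem 1.1]. The closure $\overline{\mathcal M}$ of $\mathcal M_0$ in $\bigsqcup_{\ell\ge0}\mathcal M_\ell\times\mathrm{Sym}^\ell Y$ is compact and metrizable, and contains $\mathcal M_0$ as an open subset. Convergence implies smooth convergence, modulo gauge, away from the $\ell$ bubble points.

**(B) Regularity.** The free solutions in $\mathcal M_\ell$ are regular and form a manifold of dimension $2\delta+1-6\ell$ [F, Theorem 1.3; see also T]. Their connections are irreducible on every nonempty open set [FL1, Theorem 5.11]. The instantons in $\mathcal M_\ell$ are irreducible and regular as anti-self-dual connections, and form a manifold of dimension $2\delta-8\ell$ [KM, §2].

**(C) Donaldson invariants** [KM, §2]. Put $\mu(\beta)=-\frac14p_1/\beta$, using the universal SO(3) bundle. Let $z=\prod\beta_i$ be a product of $a$ integral surface classes and $m$ point classes, with $a+2m=\delta$. Each $\mu(\beta_i)$ is represented, with a rational multiplicity $q_i$, by a closed cooriented stratified subset $V_i$ of the space of irreducible connections modulo gauge on a compact domain $U_i\subset Y$. It has codimension 2 for a surface and 4 for a point, and its lower strata have codimension at least two more. One can arrange that:

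- instantons remain irreducible on each $U_i$;
- $\sum_{i:\,y\in U_i}\operatorname{codim}V_i\le4$ for every $y\in Y$;
- all intersections of the $V_i$ are transverse on the manifolds in (B).

Put $V=\bigcap V_i$ and $q=\prod q_i$. The set $I$ of instantons in $\mathcal M_0\cap V$ is finite, and $D_Y^w(z)$ is $q$ times its signed count.

**(D) Orientations** [D, §3; DK, §7.1.6]. The signs in (C) come from a gauge-invariant orientation $o(w)$ of $\det(d_A^*\oplus d_A^+)$. Suppose $A$ preserves a splitting $E=L_1\oplus L_2$. Then $\mathfrak{su}(E)=i\mathbb R\oplus L$ with $L=\mathrm{Hom}(L_1,L_2)$, and the operator is the sum of $d^*\oplus d^+$ and a complex-linear operator on $L$-valued forms. At such an $A$,
$$o(w)=(-1)^{c_1(L_1)^2}\,(\text{homology orientation})\otimes(\text{complex orientation}).$$

### Abelian solutions

Suppose $A=A_1\oplus A_2$ on $E_\ell=L_1\oplus L_2$ and $\Phi=(\Phi_1,\Phi_2)\ne0$. By the off-diagonal part of (2), the $2\times2$ matrix $\Phi_1\otimes\Phi_2^*$ has zero trace-free part. It has rank at most one, so it vanishes. By unique continuation for the Dirac equation, one $\Phi_i$ is identically zero. Number the summands so that $\Phi_2=0$. Then (2) becomes
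$$2F_{A_1}^+-F^+_{\det E}=\tau\rho^{-1}(\Phi_1\otimes\Phi_1^*)_0,\qquad (D_{A_1}+\rho(\vartheta))\Phi_1=0. \tag{3}$$
These are perturbed Seiberg–Witten equations for $\mathfrak s=W\otimes L_1$. We have
$$2c_1(L_1)=K+w-\Lambda,\qquad c_1(L)=\Lambda-K. \tag{4}$$
Since $c_1(L)^2=p+4\ell$, the level is $\ell=\ell(K):=\frac14((K-\Lambda)^2-p)$. By (1),
$$2\ell(K)=\Lambda^2-K\cdot\Lambda+4\nu-2\qquad\text{if }K^2=8\nu+\sigma. \tag{5}$$

Conversely, every $\mathfrak s$ is $W\otimes L_1$ for a unique $L_1$. If $\ell(K)\ge0$, then $L_1\oplus(\det E\otimes L_1^{-1})\cong E_{\ell(K)}$, because the Chern classes agree. A solution of (3) with $\Phi_1=0$ would be a reducible instanton, which (B) excludes. A gauge transformation between two abelian solutions preserves the splitting. So the abelian solutions of type $\mathfrak s$ form exactly the moduli space $N_{\mathfrak s}$ of (3).

The usual Seiberg–Witten theory [M, Chapters 5–6] applies to (3). For transversality, note that varying $\tau$ produces every self-dual form supported in the dense open set $\{\Phi_1\ne0\}$. Thus the $N_{\mathfrak s}$ are compact and regular, and only finitely many are nonempty. When $N_{\mathfrak s}$ is zero-dimensional, its signed count is $SW(\mathfrak s)$. The signs are defined by scaling $\Phi_1$ to zero in the linearized operator, then using the homology orientation for $d^*\oplus d^+$ and the complex orientation for the Dirac operator.

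## 3. The local lemma

We orient quotients by a circle by putting the circle direction last, and boundaries by putting the outward normal first.

Let $S^1$ act on Hilbert spaces $H=H_0\oplus H_1$ and $H'=H_0'\oplus H_1'$. The action is trivial on the real spaces $H_0,H'_0$ and is scalar multiplication on the complex spaces $H_1,H'_1$. Let $\mathcal F$ be a smooth equivariant map from a neighbourhood of $0\in H$ to $H'$, with $\mathcal F(0)=0$. Its derivative at $0$ splits as $T_0\oplus T_1$, with $T_1$ complex-linear.

**Lemma 2.** *Suppose that $T_0$ is invertible, that $T_1$ is Fredholm of complex index $n+1\ge1$, and that $\mathcal F$ is a submersion at its zeros outside $H_0$. Orient these zeros using the canonical orientation of $\det T_0$ and the complex orientation of $\det T_1$. Then the origin has arbitrarily small compact neighbourhoods in $\mathcal F^{-1}(0)/S^1$ bounded by closed $2n$-manifolds $P$ with*
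$$\langle u^n,[P]\rangle=1 .$$
*Here $u=c_1(\mathcal O(1))$, and $\mathcal O(1)$ is the line bundle whose sections are the functions of weight one.*

*Proof.* Identify $\ker T_1=\mathbb C^{n+1+r}$ and $(\operatorname{im}T_1)^\perp=\mathbb C^r\subset H_1'$. By the equivariant implicit function theorem, $\mathcal F^{-1}(\mathbb C^r)$ is locally a graph over a ball in $\ker T_1$. So $\mathcal F^{-1}(0)$ is locally the zero set of an equivariant map $\varphi$ from this ball to $\mathbb C^r$. The nonzero zeros of $\varphi$ are regular, and they are oriented as a preimage using the complex orientations.

By Sard's theorem, almost every small sphere $S$ about $0$ is transverse to $\varphi^{-1}(0)$. Then $\varphi|_S$ is a transverse section of $\mathcal O(1)^{\oplus r}$ over $S/S^1=\mathbb{CP}^{n+r}$. Let $P$ be its zero set. The radial and circle directions, in that order, span a positively oriented complex line, and $\dim P$ is even. So the boundary orientation of $P$ is its orientation as a zero set. Hence $P$ is dual to $u^r$, and $\langle u^n,[P]\rangle=\langle u^{n+r},[\mathbb{CP}^{n+r}]\rangle=1$. ∎

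## 4. The index-one formula

### A one-manifold and its ends

Let $\mathcal D_{A,\Phi}$ be the linearization of (2) together with the Coulomb gauge condition for $\mathcal G_0$. The path $\mathcal D_{A,t\Phi}$, $0\le t\le1$, joins it to $(d_A^*\oplus d_A^+)\oplus(D_A+\rho(\vartheta))$. So it has real index $2\delta+2$, and $o(w)$ and the complex orientation of the Dirac operator orient $\det\mathcal D_{A,\Phi}$. This orients the free solutions modulo $\mathcal G_0$. Dividing by the circle $\mathcal G/\mathcal G_0$, identified with $S^1$ by the determinant, orients the free part of $\mathcal M_0$.

Fix $z$ as in (C), and let $Z$ be the set of free solutions in $\mathcal M_0\cap V$. It is an oriented one-manifold.

Consider a limit point of $Z$ in level $\ell\ge1$ whose connection is irreducible. It lies in every $V_i$ for which $U_i$ contains no bubble point. By (C), these $V_i$ have total codimension at least $2\delta-4\ell$. This exceeds both dimensions in (B), so there is no such point. In level zero, a limit point with irreducible connection lies in $Z$ or in $I$.

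It follows that $\overline Z\setminus Z$ is contained in a finite union of disjoint compact sets $R$, namely the points of $I$ and the sets
$$R_{\mathfrak s}=\big(N_{\mathfrak s}\times\mathrm{Sym}^{\ell(K)}Y\big)\cap\overline{\mathcal M},\qquad \ell(K)\ge0 .$$
Remove from $Z$ a small neighbourhood of each $R$, cutting at finitely many points, so that a compact one-manifold remains. Let $\operatorname{end}(R)$ be $q$ times the signed number of boundary points of the part removed near $R$. Two choices of cut differ by compact one-manifolds, so this number is well defined, and
$$\sum_R \operatorname{end}(R)=0. \tag{6}$$

A link of $R_{\mathfrak s}$ bounds a neighbourhood of it. So $\operatorname{end}(R_{\mathfrak s})$ is, up to orientation, the intersection number of the Donaldson representatives with that link. Effectiveness therefore gives
$$\operatorname{end}(R_{\mathfrak s})=0\quad\text{whenever }SW(\mathfrak s)=0. \tag{E}$$

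**Proposition 3.** *Assume (E), that $Y$ has simple type, and that $\ell(K)\le0$ for every basic class $K$. If $z=h_1\cdots h_a\,x^m$ with $a+2m=\delta$, then*
$$D_Y^w(z)=(-1)^{m+1}2^{-\delta}\sum_{\mathfrak s:\ \ell(K)=0}(-1)^{(K+w-\Lambda)^2/4}\,SW(\mathfrak s)\prod_{i=1}^a\langle K-\Lambda,h_i\rangle .$$

*Proof.* By multilinearity we may take the $h_i$ integral. By (E), the only contributions to (6) come from the points of $I$ and from the $N_{\mathfrak s}$ with $\mathfrak s$ basic and $\ell(K)=0$. By simple type, these $N_{\mathfrak s}$ are finite sets.

*The common local picture.* At each of these points $(A,\Phi)$, the stabilizer in $\mathcal G$ is a circle $\Gamma$. It consists of the scalars $\lambda$ at an instanton, and of the matrices $\operatorname{diag}(1,\lambda)$ at an abelian solution. In both cases $\det:\Gamma\to S^1$ has positive degree. So $\mathcal G=\mathcal G_0\Gamma$, and the two circle orientations agree.

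By the slice theorem, a neighbourhood of the point in $\mathcal M_0$ is $\mathcal F^{-1}(0)/\Gamma$. Here $\mathcal F$ consists of the equations (2) and the Coulomb condition, on Sobolev completions, and $d\mathcal F_0=\mathcal D_{A,\Phi}$. As we see below, $\Gamma$ acts with weights $0$ and $1$. Nearby zeros outside the weight-zero space have trivial stabilizer, so they are free solutions and hence regular.

*Instantons.* Near a point of $I$, the set $V$ is defined by a submersion $\psi$, from connections modulo gauge to $\mathbb R^{2\delta}$, compatible with its coorientation. Apply Lemma 2 to $(\mathcal F,\psi)$. The forms have weight zero and the spinors have weight one. Thus
$$T_0=d_A^*\oplus d_A^+\oplus d\psi,\qquad T_1=D_A+\rho(\vartheta).$$
By (B) and (C), $T_0$ is invertible and the nearby nonzero zeros are regular. The operator $T_1$ has index one, so $n=0$, and $P$ is a finite subset of $Z$ with signed count $1$.

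Our orientation differs from that of the lemma by the sign comparing $o(w)$ with the canonical orientation of $\det T_0$. This is the sign of $A$ in the count (C). So the points of $I$ contribute $D_Y^w(z)$ in total.

*Seiberg–Witten points.* The diagonal forms and $W^\pm\otimes L_1$ have weight zero. The $L$-valued forms and $W^\pm\otimes L_2$ have weight one. So $T_0$ is the gauge-fixed linearization of (3), which is invertible because $N_{\mathfrak s}$ is regular and zero-dimensional. The total real index is $2\delta+2$, so $T_1$ has complex index $\delta+1$. Lemma 2 applies with $n=\delta$.

Every operator in the path $\mathcal D_{A,t\Phi}$ commutes with $\Gamma$. The weight-one block therefore stays complex-linear, and the weight-zero block is the path defining the Seiberg–Witten sign of the point. By (D), our orientation differs from that of the lemma by that sign times $(-1)^{c_1(L_1)^2}$.

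By Sard's theorem we may take $P$ transverse to all intersections of the $V_i$. The point then contributes $\langle\mu(z),[P]\rangle$, with the sign just found. Since $\Gamma$ acts on $L$ with weight one, the universal SO(3) bundle over $P\times Y$ is $\mathbb R\oplus(\mathcal O(1)\otimes L)$. By (4), its Pontryagin class is $(u+\Lambda-K)^2$. Hence
$$\mu(h)=\tfrac12\langle K-\Lambda,h\rangle\,u,\qquad \mu(x)=-\tfrac14u^2 .$$
Apply Lemma 2 and sum over $N_{\mathfrak s}$ to get
$$\operatorname{end}(R_{\mathfrak s})=(-1)^{c_1(L_1)^2}\,SW(\mathfrak s)\,(-1)^m2^{-\delta}\prod_i\langle K-\Lambda,h_i\rangle .$$
Now use (4) and (6). ∎

## 5. Proof of Theorem 1

We return to the notation of §1, so that $\Lambda\in B^\perp$ and $\Lambda^2=2-4\nu$. Write $[\,\cdot\,]_a$ for the degree-$a$ part of a power series in $h$. Terms of negative degree are zero.

Let $e\in H_2(Y)$ be the exceptional class and $\epsilon$ its Poincaré dual, so $\epsilon^2=\langle\epsilon,e\rangle=-1$. We have $\nu(Y)=\nu$ and $c(Y)=c+1$. By definition [KM, §2],
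$$D_X^w(z)=D_Y^{w+\epsilon}(ze).$$
We use two standard facts.

- The conjugate spin$^c$ structure satisfies $SW(\bar{\mathfrak s})=(-1)^\nu SW(\mathfrak s)$ [W; M].
- By the blow-up formula [FS], $Y$ has simple type. Each basic $\mathfrak s$ on $X$ gives two basic structures on $Y$, with classes $K\pm\epsilon$ and invariant $SW(\mathfrak s)$, and there are no others.

Since $w-\Lambda$ is characteristic, $w\cdot\Lambda$ is even and $w^2\equiv\sigma+2\pmod 4$. This has two consequences. First, the dimension condition $a+2m\equiv-w^2-3\nu\pmod4$ becomes
$$D_X^w(h^ax^m)=0\quad\text{unless }a+2m\equiv c-2\pmod4. \tag{7}$$
Second, replacing $\mathfrak s$ by $\bar{\mathfrak s}$ in the sum defining $\mathbf S^w$ gives
$$\mathbf S^w(-h)=(-1)^{\nu+w^2}\mathbf S^w(h)=(-1)^c\,\mathbf S^w(h). \tag{8}$$

### Step 1. The invariants with $a+2m=c-2$

Apply Proposition 3 to $\Lambda$, $w+\epsilon$ and $z=h^aex^m$. By (1), $\delta=c-1$. By (5), all basic classes of $Y$ have level zero.

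Choose an integral class $\kappa$ with $2\kappa=K+w-\Lambda$. The class $K\pm\epsilon$ carries the sign $\mp(-1)^{\kappa^2}$ and the factor $\langle K\pm\epsilon-\Lambda,e\rangle=\mp1$. So the two classes contribute equally. Since $w-\Lambda$ is characteristic,
$$\kappa^2\equiv\kappa\cdot(w-\Lambda)=\tfrac12(w^2+K\cdot w)-w\cdot\Lambda+\tfrac12\Lambda^2\equiv\tfrac12(w^2+K\cdot w)+1\pmod2 .$$
Therefore
$$D_X^w(h^ax^m)=(-1)^m2^{2-c}\sum_{\mathfrak s}(-1)^{(w^2+K\cdot w)/2}SW(\mathfrak s)\langle K-\Lambda,h\rangle^a .$$
The sum is $a!\,[e^{-\langle\Lambda,h\rangle}\mathbf S^w]_a$. Since $a\equiv c\pmod 2$, by (8) only the even part of the exponential contributes:
$$D_X^w(h^ax^m)=(-1)^m2^{2-c}\,a!\,\big[\cosh\langle\Lambda,h\rangle\;\mathbf S^w(h)\big]_a\qquad(a+2m=c-2). \tag{9}$$

### Step 2. $\mathbf S^w\equiv0\pmod{h^{c-2}}$

Take $f,g$ as in the definition of abundance, and put
$$\Lambda_1=f+(1-2\nu)g,\qquad \Lambda_2=(1-2\nu)f+g,\qquad w'=w+\Lambda_1-\Lambda .$$
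Both $\Lambda_i$ lie in $B^\perp$ and have square $2-4\nu$, and they are congruent mod 2. So (9) holds for $(\Lambda_1,w')$ and for $(\Lambda_2,w')$, with the same left side. Subtracting gives
$$\big(\cosh\langle\Lambda_1,h\rangle-\cosh\langle\Lambda_2,h\rangle\big)\,\mathbf S^{w'}(h)\equiv0\pmod{h^c}.$$
Indeed, (9) covers the degrees $c-2,c-4,\dots$, and the degrees of the other parity vanish by (8).

The first factor begins with the quadratic term
$$\tfrac12\langle\Lambda_1-\Lambda_2,h\rangle\langle\Lambda_1+\Lambda_2,h\rangle=2\nu(1-\nu)\,\langle f-g,h\rangle\langle f+g,h\rangle ,$$
which is nonzero because $\nu\ge2$. Orders of vanishing add under multiplication, so $\mathbf S^{w'}\equiv0\pmod{h^{c-2}}$.

Finally, $w'-w\in B^\perp$, so the signs defining $\mathbf S^{w'}$ and $\mathbf S^w$ differ by a factor independent of $K$. Hence $\mathbf S^w=\pm\mathbf S^{w'}$.

### Step 3. $D^w_X(h^ax^m)=0$ when $a+2m<c-2$

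By (7) we may assume $a+2m=c-2-4j$ with $j\ge1$. Write $j=2k+i$ with $i\in\{0,1\}$. Write $\Lambda=\alpha f+\beta g+\Lambda_0$ with $\Lambda_0$ orthogonal to $f$ and $g$. After exchanging $f$ and $g$ if necessary, either $\alpha$ is odd or both $\alpha$ and $\beta$ are even. In these two cases put, respectively,
$$(\alpha',\beta')=(1,\ \alpha\beta-4k)\qquad\text{or}\qquad(\alpha',\beta')=(2,\ \tfrac12\alpha\beta-2k).$$
Then $(\alpha',\beta')\equiv(\alpha,\beta)\pmod2$ and $\alpha'\beta'=\alpha\beta-4k$. So the class
$$\Lambda'=\alpha'f+\beta'g+\Lambda_0+2i\epsilon\in H^2(Y;\mathbb Z)$$
is congruent to $\Lambda$ mod 2 and has square $\Lambda^2-4j$.

Apply Proposition 3 to $\Lambda'$ and $w+\epsilon$. By (1), $\delta=c-1-4j=(a+1)+2m$. By (5), every basic class of $Y$ satisfies
$$2\ell(K\pm\epsilon)=-4j\pm2i<0 .$$
No basic class contributes, so $D_X^w(h^ax^m)=D_Y^{w+\epsilon}(h^aex^m)=0$.

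### Step 4. Conclusion

By (7) and Step 3, the only terms of $\mathbf D^w$ of degree less than $c$ come from $D_X^w(h^{c-2})$ and $D_X^w(h^{c-4}x)$. By (9) and Step 2, the second vanishes and the first gives
$$\mathbf D^w\equiv2^{2-c}\,[\mathbf S^w]_{c-2}\pmod{h^c}.$$
In particular $\mathbf D^w\equiv0\pmod{h^{c-2}}$. By Step 2 and (8), we also have $e^{Q(h,h)/2}\mathbf S^w\equiv[\mathbf S^w]_{c-2}\pmod{h^c}$. This proves Theorem 1. ∎
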